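# Persistent Homology in $\ell_\infty$ Metric: A Short Proof of the Equivalence in Degrees Zero and One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čech filtrations record the shape of a point cloud at every scale, but they are large, so it is useful to know which simplices can be discarded. For finite subsets of $\mathbb R^d$ with the $\ell_\infty$ metric, Beltramo and Skraba showed that the smaller Alpha flag and Minibox filtrations have the Čech persistence diagrams in degrees zero and one. We give a short proof of this theorem, for every $d$ and without general position. We draw the Čech complex in the union of balls, subdivide it, and send each vertex to a nearest data point. The resulting chain map fixes the edges of the Alpha complex, which settles injectivity in homology. Surjectivity is an induction on edge length. The proof also shows that the Alpha filtration itself has the same diagrams in these degrees.

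## 1. Introduction

The persistent homology of a finite set $S\subseteq\mathbb R^d$ is often computed from a subfiltration of its Čech filtration. In the Euclidean metric the usual choice is the Alpha filtration. This choice is justified by the Nerve Theorem, which applies because Voronoi regions are convex [5]. In the $\ell_\infty$ metric these regions need not be convex, and the two filtrations can have different homology in degree two [2, Section 3].

Beltramo and Skraba [2] introduced the Alpha flag and Minibox filtrations for this setting, and proved that both agree with the Čech filtration in degrees zero and one. Their proof inserts the Čech edges one at a time. A non-Delaunay edge is handled by a Mayer–Vietoris sequence, the Nerve Theorem, a deformation retraction, a perturbation to break ties, and a sequence of collapses. A Delaunay edge leads to two subcases, one of which needs a further filtration by triangles.

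In this paper we fix the radius and compare the complexes directly. We obtain the following.

- We construct a chain map from the Čech complex to the Alpha complex that fixes the vertices and edges of the latter. The only topological tool it needs is barycentric subdivision. It replaces all the steps listed above.
- We deduce that the Alpha and Čech complexes have the same homology in degrees zero and one, for every $d$. In [2], the equivalence for Alpha complexes is stated for planar sets in general position.
- We recover the main theorem of [2] (Theorem 4.4 and Corollary 4.5 there) and its Minibox version (Theorem 5.2 and Corollary 5.3 there). Points may share coordinates, and distances may coincide.

We know of no proof of the theorem other than that of [2], but the ingredients used here have clear precedents. The closest in idea is the result of Dey, Mémoli and Wang [4] that the first homology of a compact space surjects onto that of the nerve of an open cover by path-connected sets. Like them, we realize an edge of a nerve by a path through two members of the cover. Lemma 3.1 is a direct substitute for combining such a result with a functorial nerve theorem. Its piecewise linear map comes from proofs of the convex nerve theorem [1, 3], and its labelling step is the classical one from simplicial approximation.

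Replacing an edge by two shorter ones is the method of [2, Theorem 5.2], where the third point is also chosen by an extremal rule. Such triangles underlie the reduced Vietoris–Rips filtration [7] as well. Two geometric facts that we reprove are due to Beltramo and Skraba: a Delaunay edge enters the Alpha filtration at half its length, and it is a Minibox edge [2, Propositions 2.7 and 5.1]. For convex polygons in the Euclidean plane, an analogue of Theorem 3.4 was proved by Halperin, Kerber and Shaharabani [6] with a different method. None of these results is assumed below.

**Outline.** Section 2 contains the definitions and some elementary geometry. Section 3 constructs the chain map and treats Alpha complexes. Sections 4 and 5 deduce the theorems for Alpha flag and Minibox complexes. Section 6 discusses the scope of the argument.

## 2. Preliminaries

Throughout, $S\subseteq\mathbb R^d$ is finite and non-empty, and $r\ge0$. For $r<0$ the complexes of radius $r$ defined below have no vertices, and there is nothing to prove.

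**Simplicial complexes.** For a finite abstract simplicial complex $K$, we write $|K|$ for its geometric realization and $\operatorname{sd}^mK$ for its $m$-th barycentric subdivision. Chains $C_k(K)$ and homology $H_k(K)$ have coefficients in any fixed field. We use two textbook facts [8, §§12–17].

- Given an open cover of $|K|$, every closed simplex of $\operatorname{sd}^mK$ lies in a member of the cover once $m$ is large enough.
- Simplicial maps induce chain maps. So does subdivision, which sends an oriented simplex to the sum of the coherently oriented pieces into which it is cut.

**Balls and boxes.** Let $d_\infty(x,y)=\max_i|x_i-y_i|$, and let $\operatorname{diam}$ denote diameter in this metric. A *box* is a product of $d$ compact intervals, possibly of length zero. A *cube* is a closed ball $\overline B_s(x)=\prod_i[x_i-s,x_i+s]$, where $s\ge0$. The smallest box containing $p_1,\dots,p_j$ is denoted by $\operatorname{Box}(p_1,\dots,p_j)$.

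A box is *free* if its interior in $\mathbb R^d$ contains no point of $S$. Any box contained in a free box is free.

**Proposition 2.1.** *If a finite non-empty set $\sigma$ lies in a cube $Q$, then there is a cube $Q'$ of radius $\operatorname{diam}(\sigma)/2$ with $\sigma\subseteq Q'\subseteq Q$.*

*Proof.* In each coordinate, $\sigma$ spans an interval of length at most $\operatorname{diam}(\sigma)$. This interval lies in the corresponding side of $Q$, which has length at least $\operatorname{diam}(\sigma)$. Choose an interval of length exactly $\operatorname{diam}(\sigma)$ nested between the two, and take the product over all coordinates. ∎

**Voronoi regions and Delaunay complexes.** For $p\in S$, put

$$V_p=\{x\in\mathbb R^d \mid d_\infty(x,p)\le d_\infty(x,y)\text{ for all }y\in S\},\qquad R_p=V_p\cap\overline B_r(p).$$

These sets are closed. A point within distance $r$ of $S$ lies in $R_p$ for any $p\in S$ nearest to it, so $\bigcup_pR_p=\bigcup_p\overline B_r(p)$. The *Delaunay complex* $K^D$ consists of the non-empty $\sigma\subseteq S$ with $\bigcap_{p\in\sigma}V_p\ne\emptyset$.

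**Proposition 2.2.** *If $x\in R_p$, then the segment from $p$ to $x$ lies in $R_p$.*

*Proof.* A point $z$ of the segment lies in $\overline B_r(p)$, and for every $y\in S$ it satisfies

$$d_\infty(z,p)=d_\infty(x,p)-d_\infty(x,z)\le d_\infty(x,y)-d_\infty(x,z)\le d_\infty(z,y).\qquad∎$$

**The four complexes.** A non-empty set $\sigma\subseteq S$ is a simplex of

- the *Čech complex* $K_r^{\check C}$ if $\bigcap_{p\in\sigma}\overline B_r(p)\ne\emptyset$;
- the *Alpha complex* $K_r^A$ if $\bigcap_{p\in\sigma}R_p\ne\emptyset$;
- the *Alpha flag complex* $K_r^{AF}$ if $\operatorname{diam}(\sigma)\le2r$ and $\{p,q\}\in K^D$ for all $p,q\in\sigma$;
- the *Minibox complex* $K_r^M$ if $\operatorname{diam}(\sigma)\le2r$ and $\operatorname{Box}(p,q)$ is free for all $p,q\in\sigma$.

The last condition is the one used in [2, Sections 5 and 6]. The display in Section 2 of that paper has $\ne\emptyset$ where $=\emptyset$ is meant. All four complexes have vertex set $S$.

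**Proposition 2.3.** *Let $\sigma\subseteq S$ be non-empty.*

(i) *$\sigma\in K^D$ if and only if $\sigma$ lies in a free cube, and $\sigma\in K_r^A$ if and only if $\sigma$ lies in a free cube of radius at most $r$.*

(ii) *$\sigma\in K_r^{\check C}$ if and only if $\operatorname{diam}(\sigma)\le2r$.*

(iii) *$K_r^A\subseteq K_r^{AF}\subseteq K_r^M\subseteq K_r^{\check C}$.*

*Proof.* (i) If $x\in\bigcap_{p\in\sigma}V_p$, then the cube with centre $x$ and radius $d_\infty(x,S)$ is free and contains $\sigma$. Its radius is at most $r$ when $x\in\bigcap_{p\in\sigma}R_p$. Conversely, if $\sigma$ lies in a free cube $\overline B_s(x)$, then $d_\infty(x,p)\le s\le d_\infty(x,y)$ for all $p\in\sigma$ and $y\in S$. Hence $x\in V_p$ for all $p\in\sigma$, and $x\in R_p$ if $s\le r$.

(ii) The Čech condition says that $\sigma$ lies in a cube of radius $r$. This holds exactly when each coordinate varies by at most $2r$ on $\sigma$.

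(iii) The first and last inclusions follow from (i) and (ii). For the middle one, a free cube containing $p$ and $q$ contains $\operatorname{Box}(p,q)$. ∎

**Persistent homology.** Each of the four families is a filtration as $r$ increases. Suppose that two filtrations satisfy $K_r\subseteq K'_r$, and that this inclusion induces an isomorphism on $H_k$ for every $r$. These isomorphisms commute with the maps between different radii, because all the maps come from inclusions. The persistence modules are therefore isomorphic, and the diagrams in degree $k$ agree, for any choice of radii. So it suffices to work at one fixed $r$.

## 3. Alpha Complexes

We begin with the main step.

**Lemma 3.1.** *There is a chain map $\varphi\colon C_*(K_r^{\check C})\to C_*(K_r^A)$ that fixes every vertex and every oriented edge of $K_r^A$.*

*Proof.* We first draw the Čech complex in the union of the balls. For each $\sigma\in K_r^{\check C}$, choose a point $x_\sigma\in\bigcap_{p\in\sigma}\overline B_r(p)$. Take $x_{\{p\}}=p$ for each vertex, and $x_{\{p,q\}}\in R_p\cap R_q$ for each edge $\{p,q\}$ of $K_r^A$. Let

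$$f\colon|K_r^{\check C}|\to\mathbb R^d$$

send the barycentre of each $\sigma$ to $x_\sigma$ and be affine on each simplex of $\operatorname{sd}K_r^{\check C}$. Such a simplex corresponds to a chain $\sigma_0\subset\dots\subset\sigma_j$, and $f$ maps it into the convex set $\overline B_r(p)$ for any $p\in\sigma_0$. Hence the image of $f$ lies in $\bigcup_pR_p$.

Next we subdivide and label. The sets $R_p$ are closed and finite in number, so each $x\in\mathbb R^d$ has an open neighbourhood $O_x$ meeting only those $R_p$ that contain $x$. Choose $m\ge1$ so large that $f$ maps each simplex of $L=\operatorname{sd}^mK_r^{\check C}$ into some $O_x$. Give each vertex $v$ of $L$ a label $g(v)\in S$ with

$$f(v)\in R_{g(v)}.$$

If $f$ maps a simplex of $L$ into $O_x$, then $x\in R_{g(v)}$ for every vertex $v$ of that simplex. Thus any such labelling is a simplicial map $g\colon L\to K_r^A$.

Finally we specify the labels on the vertices and edges of $K_r^A$. Put $g(p)=p$ for $p\in S$. For an edge $e=\{p,q\}$ of $K_r^A$, the map $f$ sends the two halves of $e$ to the segments from $p$ to $x_e$ and from $x_e$ to $q$. By Proposition 2.2, these lie in $R_p$ and $R_q$ respectively. We may therefore label the vertices of $L$ along $e$, in order, by

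$$p,\dots,p,q,\dots,q.$$

Distinct edges meet only at endpoints, so these choices are compatible.

Let $\varphi$ be subdivision followed by the chain map of $g$. It fixes the vertices. If $[p,q]$ is an oriented edge of $K_r^A$, then $g$ maps exactly one of its pieces to $[p,q]$ and collapses the others. Hence $\varphi[p,q]=[p,q]$. ∎

Say that $y\in S$ *shortens* an edge $\{p,q\}$ in a complex $K$ if $\{p,q,y\}\in K$ and both $d_\infty(p,y)$ and $d_\infty(y,q)$ are strictly less than $d_\infty(p,q)$. These inequalities force $y\ne p,q$.

**Lemma 3.2.** *Let $K$ be a complex with $K_r^A\subseteq K\subseteq K_r^{\check C}$. Suppose that every edge of $K$ not in $K_r^A$ is shortened in $K$ by some point. Then inclusion induces an isomorphism $H_k(K_r^A)\to H_k(K)$ for $k=0,1$.*

*Proof.* For injectivity, let $a$ be a $k$-cycle of $K_r^A$ with $a=\partial b$ for a chain $b$ of $K$. Lemma 3.1 gives $a=\varphi(a)=\partial\varphi(b)$, so $a$ bounds in $K_r^A$.

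Surjectivity for $k=0$ holds because the complexes have the same vertices. For $k=1$, we show by induction over the finitely many edge lengths that each oriented edge $[p,q]$ of $K$ lies in $C_1(K_r^A)+\partial C_2(K)$. This is clear for an edge of $K_r^A$. Any other edge is shortened by some $y$, and then

$$[p,q]=[p,y]+[y,q]-\partial[p,y,q],$$

where the induction hypothesis applies to both edges on the right. So every $1$-cycle of $K$ has the form $a+\partial b$ with $a\in C_1(K_r^A)$ and $b\in C_2(K)$. The chain $a$ is then a cycle representing the same class. ∎

**Lemma 3.3.** *Let $\{p,q\}$ be an edge of $K_r^{\check C}$ not in $K_r^A$. Let $Q$ be the cube with centre $c=(p+q)/2$ and radius $s=d_\infty(p,q)/2$. Then $S\cap\operatorname{int}Q\neq\emptyset$, and every point of this set shortens $\{p,q\}$ in $K_r^{\check C}$.*

*Proof.* The cube $Q$ contains $p$ and $q$, and $s\le r$. By Proposition 2.3(i), it is not free. Let $y\in S\cap\operatorname{int}Q$. Then $c$ is within distance $r$ of $p$, $q$ and $y$, so $\{p,q,y\}\in K_r^{\check C}$. Moreover $d_\infty(p,y)\le s+d_\infty(c,y)<2s$, and likewise $d_\infty(y,q)<2s$. ∎

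**Theorem 3.4.** *Inclusion induces an isomorphism $H_k(K_r^A)\to H_k(K_r^{\check C})$ for $k=0,1$.*

*Proof.* By Lemma 3.3, we may apply Lemma 3.2 with $K=K_r^{\check C}$. ∎

## 4. Equivalence of Alpha Flag Complexes

We now prove the main theorem. In [2, Theorem 4.4] it is phrased as an induction step from one radius to the next. We prove its conclusion at every radius.

**Theorem 4.1.** *For every finite $S\subseteq(\mathbb R^d,d_\infty)$ and every $r$, inclusion induces an isomorphism $H_k(K_r^{AF})\to H_k(K_r^{\check C})$ for $k=0,1$.*

*Proof.* An edge $\{p,q\}$ of $K_r^{AF}$ lies in a free cube. By Proposition 2.1, it lies in a free cube of radius $d_\infty(p,q)/2\le r$, so it is an edge of $K_r^A$. Thus $K_r^{AF}$ has no edges outside $K_r^A$, and Lemma 3.2 applies to it. In the sequence

$$H_k(K_r^A)\longrightarrow H_k(K_r^{AF})\longrightarrow H_k(K_r^{\check C}),$$

the first map is therefore an isomorphism. The composite is an isomorphism by Theorem 3.4, and hence so is the second map. ∎

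By the observation at the end of Section 2, Theorems 3.4 and 4.1 give the statement about diagrams.

**Corollary 4.2.** *In degrees zero and one, the persistence diagrams of the Alpha, Alpha flag and Čech filtrations of $S$ coincide.*

## 5. Equivalence of Minibox Complexes

For Minibox complexes, it remains only to choose the point of Lemma 3.3 with some care.

**Theorem 5.1.** *For every finite $S\subseteq(\mathbb R^d,d_\infty)$ and every $r$, the inclusions $K_r^{AF}\subseteq K_r^M\subseteq K_r^{\check C}$ induce isomorphisms on $H_0$ and $H_1$.*

*Proof.* Let $\{p,q\}$ be an edge of $K_r^M$ not in $K_r^A$, and let $Q$ be the cube of Lemma 3.3. Choose $y\in S\cap\operatorname{int}Q$ so that $B=\operatorname{Box}(p,q,y)$ is minimal under inclusion.

We claim that $B$ is free. Suppose that $z\in S\cap\operatorname{int}B$. Since $B\subseteq Q$, we have $z\in\operatorname{int}Q$. Also $\operatorname{Box}(p,q,z)\subseteq B$, so minimality gives $\operatorname{Box}(p,q,z)=B$. Each coordinate $z_i$ lies strictly between the endpoints of the $i$-th side of $B$, so those endpoints must be $p_i$ and $q_i$. Hence $B=\operatorname{Box}(p,q)$. This box is free because $\{p,q\}\in K_r^M$, which contradicts the choice of $z$.

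The boxes $\operatorname{Box}(p,y)$ and $\operatorname{Box}(y,q)$ lie in $B$, so they are free too. By Lemma 3.3, the point $y$ shortens $\{p,q\}$ in $K_r^{\check C}$, and therefore also in $K_r^M$.

Lemma 3.2 now shows that $H_k(K_r^A)\to H_k(K_r^M)$ is an isomorphism for $k=0,1$. We have already shown this with $K_r^{AF}$ and with $K_r^{\check C}$ in place of $K_r^M$. All these maps are induced by inclusions, so the theorem follows. ∎

**Corollary 5.2.** *In degrees zero and one, the persistence diagrams of the Minibox filtration of $S$ coincide with those of the Alpha flag and Čech filtrations.*

## 6. Discussion

The hard part of the theorem is to show that a cycle of Alpha edges which bounds in the Čech complex already bounds in the smaller complex. Lemma 3.1 does this by transporting the whole bounding chain at once. It needs no ordering of the simplices, so ties cause no difficulty. It also needs no information about the topology of the intersections of Voronoi regions.

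The homology isomorphisms hold over $\mathbb Z$ with the same proofs. Section 3 works for any norm on $\mathbb R^d$, with closed balls in place of cubes, since Propositions 2.2 and 2.3(i) hold unchanged. The shape of $\ell_\infty$ balls matters only in passing from Alpha complexes to the two flag complexes.

The construction also indicates why the argument stops at degree one. To fix an Alpha triangle $\tau$ in the same way, we would want the segment from $x_{\{p,q\}}$ to $x_\tau$ to stay in $R_p\cap R_q$ for each edge $\{p,q\}$ of $\tau$. Convexity provides this in the Euclidean metric, but Proposition 2.2 does not. The examples in [2, Sections 3 and 7] show that each of the three smaller filtrations can differ from the Čech filtration in degree two.
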